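\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\DD{\mathcal D}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\ZZ{\mathbb Z}
\def\WW{\mathcal W}
\def\LL{\mathcal L}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\def\E{\mathbb E}
\def\Prb{\mathbb P}
\def\eps{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title[Blow-up and global existence for the 2D stochastic Euler equations]
{Blow-up and global existence of smooth solutions for the two-dimensional stochastic Euler equations with pointwise multiplicative noise}
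\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that smooth solutions of the two-dimensional stochastic Euler equations with Nemytskii noise $\alpha_k(x)g(u)\,dW_k$ can blow up in finite time. The domain is a disc, two Brownian motions suffice, and $g$ is smooth and decays at any prescribed rate. Every nonzero smooth circular flow then blows up with positive probability in arbitrarily short time, and the probability can be made close to one. The same holds for a smooth pointwise noise which is bounded and globally Lipschitz in the velocity. In the opposite direction, if the noise is Lipschitz in the velocity and its spatial gradient grows at most linearly, then a dissipation of order $\log^s$ with $s>3$ prevents blow-up on the torus. Without dissipation this last case remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

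\section{Introduction}

We study the lifespan of smooth solutions of the stochastic incompressible Euler equations
\begin{align}
&du+(u\cdot\nabla u+\nabla\pi)\,dt=\sum_{k\ge1}\sigma_k(x,u)\,dW_k,\label{eq:E1}\\
&\nabla\cdot u=0,\qquad u|_{\partial\DD}\cdot \mathbf n=0,\label{eq:E2}
\end{align}
in a planar domain $\DD$ with outward normal $\mathbf n$. The $W_k$ are independent Brownian motions and the integrals are in the It\^o sense. The noise is \emph{pointwise}: its value at $x$ depends only on $x$ and $u(t,x)$. The basic example is the Nemytskii noise $\sigma_k=\alpha_k(x)g(u)$, with $\alpha_k$ and $g$ smooth.

Without noise, smooth planar flows exist for all time \cite{Wolibner}. Global well-posedness persists under additive noise \cite{BF,GHV}, under the linear noise $\alpha u\,dW$ \cite{GHV}, and under transport noise \cite{BFM}. For nonlinear noise, martingale solutions were constructed in \cite{BP}. Glatt-Holtz and Vicol \cite{GHV} developed a local theory of smooth pathwise solutions, with Nemytskii noise for an arbitrary smooth $g$ as the leading example. They left open whether these solutions are global in two dimensions \cite[Remark 4.7]{GHV}. A related question for nonlocal noise is raised in \cite[Section 8.3]{KTW}. For a deterministic force $f(u)$ the vorticity equation is known to be ill-posed in $L^\infty$ \cite{EM,ES}, and global regularity is known after adding a weak dissipation \cite{CV} (see also \cite{ER}).

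We prove three results. The first shows that global existence fails in the Nemytskii class. In the unit disc we construct a smooth $g$, as small and as rapidly decaying as we please, such that the noise
\[
g(u)\big(\cos|x|^2\,dW_1+\sin|x|^2\,dW_2\big)
\]
makes the velocity unbounded in finite time. This happens with positive probability for every nonzero smooth circular flow, and with probability as close to one as we wish for the rigid rotation.

The derivative of this $g$ is unbounded. The second result shows that a global Lipschitz condition in the velocity does not restore global existence. The same conclusions hold for a smooth pointwise noise which is bounded together with all its $u$-derivatives.

In the second example $\nabla_x\sigma$ grows rapidly with $|u|$. The third result treats the remaining case, in which $\nabla_u\sigma$ is bounded and $\nabla_x\sigma$ grows at most linearly. On the torus the velocity then stays bounded, and a dissipation with symbol of size $\log^s|\xi|$, $s>3$, keeps the solution smooth. For a deterministic force, $s>1$ is enough.

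These results do not settle everything asked in \cite{GHV}. We do not decide the inviscid problem in the third case, for instance for $\sigma=Au$ with a general constant matrix $A$, nor the inviscid problem with a deterministic force. See Remark~\ref{rem:open}.

Our singular solutions are circular flows $u=V(t,|x|)\,x^\perp/|x|$. For these the convective term is a gradient, and each circle obeys a scalar stochastic differential equation. The speed on a given circle is a martingale with bounded volatility, so it cannot explode. There is however a continuum of circles, and we arrange that at each height some exceptional circle climbs to the next height very quickly. This idea is due to Li and Scheutzow \cite{LS}, who found a stochastic differential equation with bounded smooth coefficients and no global flow (see \cite{LY} for recent developments). Their coefficient oscillates faster and faster in a parameter labelling the solutions, which makes different solutions almost independent. Our second result is a fairly direct adaptation of their idea.

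In the Nemytskii class this is not possible, because the dependence on the circle is fixed and smooth. Circles at distance $d$ are driven by Brownian motions whose difference has variance of order $d^2t$. We may only choose a function of $V$, and scalar equations with a common noise tend to synchronize. We show that one fast oscillation in $V$, shaped like an exponential sawtooth, replaces the variance rate of the difference by a multiple of its square root. After $K$ nested oscillations, circles at distance $\exp(-c2^K)$ are decorrelated, while the variance rates have only dropped to $e^{-K/10}$. The maximum over $M$ decorrelated circles gains a drift proportional to $\log M$, and this outweighs the loss. We implement this with reiterated homogenization and correctors, in the tradition of \cite{BLP}, and with the smoothed maximum used in \cite{Ch} for the Sudakov--Fernique inequality. The third result follows from a Moser iteration on the vorticity.

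Section~\ref{sec:prelim} collects background, Section~\ref{sec:noise} describes the noises, and Section~\ref{sec:results} states the theorems. In Section~\ref{sec:apriori} we estimate circular solutions, and in Section~\ref{sec:blowup} we construct the noises and prove blow-up. Section~\ref{sec:global} treats logarithmic dissipation. The homogenization argument is in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Deterministic background}
Except in Theorem~\ref{thm:global} and its proof, $\DD$ is the unit disc. For $p\ge2$ and an integer $m>1+2/p$, let $X_{m,p}$ be the space of fields in $W^{m,p}(\DD)$ satisfying \eqref{eq:E2}. We write $P$ for the Leray projector, $\|\cdot\|_p$ for the $L^p$ norm, and $\TT=\RR/\ZZ$. Matrices carry the operator norm.

A \emph{circular flow} is a field $u\in C^\infty(\overline\DD)$ of the form $u=V(|x|)\,x^\perp/|x|$. It satisfies \eqref{eq:E2}, and $u\cdot\nabla u=-\nabla\int_0^{|x|}V(r)^2r^{-1}dr$. Therefore
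\begin{equation}\label{eq:steady}
Pu=u,\qquad P(u\cdot\nabla u)=0.
\end{equation}
For a divergence-free field on $\TT^2$ with vorticity $\omega=\curl u$ we use the Calder\'on--Zygmund and Beale--Kato--Majda inequalities (see \cite{BKM,MB})
\begin{equation}\label{eq:CZ}
\|\nabla u\|_p\le Cp\|\omega\|_p\quad(2\le p<\infty),\qquad
\|\nabla u\|_\infty\le C(1+\|\omega\|_\infty)\log(e+\|\nabla\omega\|_4).
\end{equation}

\subsection{Background on stochastic analysis}
We fix a stochastic basis carrying $\WW=(W_k)_{k\ge1}$. Initial data are deterministic. We use two standard facts.

First, consider a stochastic differential equation on $\RR^d$ with finitely many Brownian motions and smooth compactly supported coefficients. Its solutions have a version which is smooth in the initial point, with all derivatives jointly continuous in time and initial point. After a finite stopping time this flow restarts as an independent copy of itself \cite[Chapter 4]{Ku}.

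Second, let $X\ge0$ be a continuous semimartingale with $X_0$ deterministic, and let $S\le T$ be a stopping time. By the \emph{drift} of $X$ we mean the density in time of its finite variation part. If the drift is at most a constant $A\ge0$ on $[0,S]$, optional stopping gives
\begin{equation}\label{eq:maximal}
\Prb\Big(\sup_{t\le S}X_t\ge\Lambda\Big)\le\frac{X_0+AT}{\Lambda}.
\end{equation}
If instead the drift is at most $CX$, we apply this to $e^{-Ct}X_t$ with $A=0$.

\section{Pointwise noise structures and examples}\label{sec:noise}

\subsection{Abstract conditions}
We call $\sigma=(\sigma_k)$ \emph{circular} if each $\sigma_k$ is smooth on $\RR^2\times\RR^2$, only finitely many $\sigma_k$ are nonzero on any bounded set, and
\[
\sigma_k(x,u)=\Gamma_k(|x|,|u|)\frac{u}{|u|},\qquad |\Gamma|^2:=\sum_k\Gamma_k^2\le1 .
\]
We extend $\Gamma(r,v)$ to an odd function of $v$. It is smooth in $v$, and $\Gamma(r,0)=0$.

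For the global result we consider instead smooth maps $f$ and $\sigma$ on $\TT^2\times\RR^2$, with values in $\RR^2$ and $\ell^2(\mathbb N;\RR^2)$ respectively, such that
\begin{equation}\label{eq:Lip}
|\nabla_uf|+|\nabla_u\sigma|\le C,\qquad |\nabla_xf|+|\nabla_x\sigma|\le C(1+|u|).
\end{equation}
This covers $\sigma_k=\alpha_k(x)g(u)$ for smooth $\ell^2$-valued $\alpha$ and any smooth, globally Lipschitz $g$.

\subsection{Examples}
We use two families of circular noises.

\subsubsection*{Type I: Nemytskii noise}
Let $\gamma$ be smooth and odd, with $0<\gamma\le1$ on $(0,\infty)$, and set
\[
\Gamma(r,v)=\gamma(v)\,(\cos r^2,\ \sin r^2).
\]
Then $\sigma_k=\alpha_k(x)g(u)$ with $\alpha_1=\cos|x|^2$, $\alpha_2=\sin|x|^2$ and the smooth map $g(u)=\gamma(|u|)u/|u|$.

\subsubsection*{Type II: bounded noise, globally Lipschitz in $u$}
Fix smooth functions $\chi_0,\theta:\RR\to[0,1]$ such that $\chi_0$ is positive exactly on $(0,2)$, $\theta$ is supported in $(-1/2,1/2)$, and $\theta(0)=1$. A \emph{block} of level $n\ge1$ and size $N$ consists of the $N$ components
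\[
\tfrac12\,\chi_0(v-n)\,\theta(Nr-j),\qquad 1\le j\le N,\quad v\ge0 .
\]
A noise of type II consists of the component $\frac12\tanh v$ and at most one block at each integer level. At any point at most three components are nonzero. Hence $|\Gamma|\le1$ and, whatever the sizes of the blocks,
\begin{equation}\label{eq:bounded}
\sup_{x,u}\sum_k|\nabla_u^l\sigma_k(x,u)|^2<\infty\qquad\text{for every }l\ge0 .
\end{equation}

\section{Main results}\label{sec:results}

We use the notion of solution from \cite{GHV}.

\begin{definition}[Local, maximal and global pathwise solutions]\label{def}
A local pathwise solution is a pair $(u,\tau)$, where $\tau>0$ is a stopping time and $u(\cdot\wedge\tau)$ is a continuous adapted process in $X_{m,p}$ such that
\[
u(t\wedge\tau)+\int_0^{t\wedge\tau}P(u\cdot\nabla u)\,dt'=u_0+\sum_k\int_0^{t\wedge\tau}P\sigma_k(\cdot,u)\,dW_k .
\]
A maximal solution with lifespan $\xi$ is given by local solutions $(u,\tau_n)$ with $\tau_n\uparrow\xi$, such that $\sup_{t<\xi}\|u(t)\|_{W^{1,\infty}}=\infty$ on $\{\xi<\infty\}$. It is global if $\xi=\infty$ almost surely.
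\end{definition}

\begin{theorem}[Blow-up for Nemytskii noise]\label{thm:Nem}
Let $\eps\in(0,1)$, and let $\mu:[0,\infty)\to(0,\infty)$ be continuous. There is $g\in C^\infty(\RR^2;\RR^2)$ with $|g(u)|\le\mu(|u|)$ for which the noise
\[
\sigma_1=\cos|x|^2\,g(u),\qquad\sigma_2=\sin|x|^2\,g(u)
\]
has the following property. For every circular flow $u_0$, the system \eqref{eq:E1}--\eqref{eq:E2} has a unique maximal pathwise solution, which is smooth in $x$ for $t<\xi$, and:
\begin{itemize}
\item[(i)] if $u_0\ne0$, then $\Prb(\xi\le T)>0$ for every $T>0$;
\item[(ii)] if $\|u_0\|_\infty=1$ and $\|\nabla u_0\|_\infty\le1/\eps$, then $\Prb(\xi\le\eps)\ge1-\eps$;
\item[(iii)] almost surely on $\{\xi<\infty\}$ we have $\sup_{t<\xi}\|u(t)\|_\infty=\infty$, while $\sup_{t<\xi}\|u(t)\|_q<\infty$ for every $q<\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}[Blow-up for bounded Lipschitz noise]\label{thm:Lip}
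For every $\eps\in(0,1)$ there is a smooth pointwise noise which satisfies \eqref{eq:bounded} and has the property stated in Theorem~\ref{thm:Nem}.
\end{theorem}

For $s>1$ and $\nu>0$ define, on $\TT^2$,
\[
\LL w(x)=\int\big(w(x)-w(x+z)\big)\cK(z)\,dz,\qquad
\cK(z)=\frac{\nu}{|z|^2}\log^{s-1}\!\Big(\frac1{|z|}\Big)\mathbf 1_{|z|<1/e}.
\]
The symbol of $\LL$ grows like the $s$-th power of the logarithm of the frequency. We consider
\begin{equation}\label{eq:diss}
du+(u\cdot\nabla u+\nabla\pi+\LL u)\,dt=f(x,u)\,dt+\sum_k\sigma_k(x,u)\,dW_k,\qquad\nabla\cdot u=0,
\end{equation}
and include the two new terms in Definition~\ref{def}.

\begin{theorem}[Global existence with logarithmic dissipation]\label{thm:global}
Assume \eqref{eq:Lip}. Let $s>3$, or let $s>1$ and $\sigma=0$. Then, for every $\nu>0$, every maximal pathwise solution of \eqref{eq:diss} in $W^{m,p}(\TT^2)$ with $m\ge3$ and $p\ge4$ is global.
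\end{theorem}

\begin{remark}[What remains open]\label{rem:open}
Step~1 in Section~\ref{sec:global} is valid for $\nu=0$, and shows that under \eqref{eq:Lip} the velocity stays bounded. A singularity under \eqref{eq:Lip} would therefore be of a different kind from those constructed here. It would have to come from the singular integrals in the vorticity equation, which are the obstruction identified in \cite{GHV} and which play no role for circular flows. We do not know whether such singularities exist.
\end{remark}

\section{Estimates for circular solutions}\label{sec:apriori}

\subsection{Reduction to scalar equations}
For integers $n\ge\|u_0\|_\infty$ let $\tau_n=\inf\{t\ge0:\|u(t)\|_\infty\ge n\}$.

\begin{lemma}\label{lem:circ}
Let $\sigma$ and $u_0$ be circular. There is a unique maximal pathwise solution, and $\xi=\lim_n\tau_n$. For $t<\xi$ it is a circular flow whose profile solves
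\begin{equation}\label{eq:scalar}
dV(t,r)=\Gamma(r,V(t,r))\cdot d\WW,\qquad 0\le r\le1 .
\end{equation}
Up to time $\tau_n$ it depends only on the restriction of $\sigma$ to $\{|u|\le n\}$, and
\begin{equation}\label{eq:grad}
\|\nabla u(t)\|_\infty\le\Lambda_n(1+\|\nabla u_0\|_\infty)\qquad\text{for }t\le1\wedge\tau_n,
\end{equation}
where $\Lambda_n$ is an almost surely finite random variable which does not depend on $u_0$. Finally, assertion (iii) of Theorem~\ref{thm:Nem} holds.
\end{lemma}

\begin{proof}
Multiply $\sigma$ by a smooth compactly supported function of $(|x|,|u|)$ which equals one near $\overline\DD\times\{|u|\le n\}$. Let $U_t(x,w)$ be the smooth flow of $dU=\sum_k\sigma_k(x,U)\,dW_k$, $U_0=w$, for the truncated noise, with $x$ treated as a constant component. Put $u(t,x)=U_t(x,u_0(x))$ for $t\le\tau_n$. By uniqueness for stochastic differential equations, these definitions are consistent in $n$, and $u$ is circular with profile solving \eqref{eq:scalar}. The fields $\sigma_k(\cdot,u)$ are circular as well. By \eqref{eq:steady}, $(u,\tau_n)$ is a local solution for $n>\|u_0\|_\infty$. Since $\|u(\tau_n)\|_\infty=n$ when $\tau_n<\infty$, the solution is maximal and its velocity is unbounded on $\{\xi<\infty\}$. The chain rule gives \eqref{eq:grad}, with $\Lambda_n$ the supremum of $|\nabla_{x,w}U_t|$ over $t\le1$, $x\in\overline\DD$ and $|w|\le n$.

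Let $u'$ be another local solution. Stop when either $W^{1,\infty}$ norm reaches $R$. The drift of $\|u-u'\|_2^2$ is then at most $C_R\|u-u'\|_2^2$, so $u=u'$.

For fixed $x$, the martingale $u(t\wedge\tau_n,x)$ has quadratic variation at most $t$. The Burkholder--Davis--Gundy inequality, integrated in $x$, bounds $\E\sup_{t\le T\wedge\tau_n}\|u\|_q^q$ uniformly in $n$. This completes the proof of (iii).
\end{proof}

\subsection{The maximum over many circles}
Fix an integer $n\ge1$ and parameters
\begin{equation}\label{eq:param}
0<h\le\frac1{100},\qquad\beta\ge\frac1h,\qquad M=\lceil8e^{2\beta}\rceil,
\end{equation}
together with radii $r_1,\dots,r_M\in[0,1]$. For $v\in\RR^M$ set
\[
a_{ij}=\Gamma(r_i,v_i)\cdot\Gamma(r_j,v_j),\qquad q_{ij}=a_{ii}+a_{jj}-2a_{ij}\ge0 .
\]
Let $\mathbf V_t=(V(t,r_i))_{i\le M}$. For smooth $\Psi$, the drift and the quadratic variation rate of $\Psi(\mathbf V)$ are
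\[
\cA\Psi=\frac12\sum_{i,j}a_{ij}\partial_i\partial_j\Psi,\qquad
\cB\Psi=\sum_{i,j}a_{ij}\partial_i\Psi\,\partial_j\Psi .
\]
We replace $\max_iv_i-n$ by
\[
\Phi(v)=\frac1\beta\log\Big(\frac1M\sum_ie^{\beta(v_i-n)}\Big),\qquad
w_i:=\partial_i\Phi=\frac1Me^{\beta(v_i-n-\Phi)} .
\]
We have $\sum_iw_i=1$ and $\partial_i\partial_j\Phi=\beta(w_i\delta_{ij}-w_iw_j)$. Consequently
\begin{equation}\label{eq:soft}
\cA\Phi=\frac\beta4\sum_{i\ne j}w_iw_jq_{ij},\qquad\cB\Phi=\sum_{i,j}w_iw_ja_{ij}\le1 .
\end{equation}

Let $\cR=\{v\in[0,n+1]^M:\Phi(v)\ge-1/4\}$, and for $v\in\cR$ let $I=\{i:v_i>n+\Phi(v)-h\}$. On $\cR$ each weight is at most $e^{2\beta}/M\le1/8$. The weights outside $I$ sum to at most $e^{-\beta h}\le1/2$. Hence on $\cR$
\begin{equation}\label{eq:weights}
\sum_{i\in I}w_i\ge\frac12,\qquad\sum_{i,j\in I,\ i\ne j}w_iw_j\ge\frac18,
\end{equation}
and for $i\in I$
\begin{equation}\label{eq:location}
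v_i\ge\tfrac12,\qquad v_i\ge n+h\quad\text{if }\Phi(v)\ge2h .
\end{equation}

\begin{lemma}[Escape to the next level]\label{lem:escape}
Suppose that a smooth function $\Psi$ satisfies, on $\cR$,
\begin{equation}\label{eq:Psi}
|\Psi-\Phi|\le h,\qquad h^{1/4}\le\cB\Psi\le2,\qquad\cA\Psi\ge0,\qquad
\cA\Psi\ge1/h\ \text{ where }\Phi\ge2h .
\end{equation}
If $\|u_0\|_\infty\le n$ and $V(0,r_i)\ge n-h$ for all $i$, then for $0<\eta\le1$
\[
\Prb(\tau_{n+1}>\eta)\le18\,h^{1/4}/\eta .
\]
\end{lemma}

\begin{proof}
Let $Y=\Psi(\mathbf V)$, so that $Y_0\ge-2h$. Let $S$ be the minimum of $\tau_{n+1}$ and the first time at which $Y=-\sqrt h$. The components of $\mathbf V$ stay positive because $\Gamma(r,0)=0$. Since $\sqrt h+h<1/4$, continuity shows that $\mathbf V\in\cR$ on $[0,S]$. On this interval $-\sqrt h\le Y\le2$. The drift of $Y$ is nonnegative, and it is at least $1/h$ when $Y\ge3h$. We apply the It\^o formula to two increasing $C^1$ functions of $Y$ which are piecewise $C^2$.

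Let $\varphi_1(y)=y-3h$ for $y\le3h$, and $\varphi_1(y)=h(1-e^{-(y-3h)/h})$ for $y\ge3h$. In the second range $\varphi_1''=-\varphi_1'/h$. As $\cB\Psi\le2$, the drift of $\varphi_1(Y)$ is nonnegative in both ranges. Thus $h-\varphi_1(Y_{t\wedge S})$ is a nonnegative supermartingale. It starts at or below $6h$, and it exceeds $\sqrt h$ when $Y=-\sqrt h$. Therefore
\[
\Prb(S<\tau_{n+1})\le6\sqrt h .
\]

Let $\varphi_2(y)=(y+\sqrt h)^2$ for $-\sqrt h\le y\le3h$, and extend it affinely to $y\ge3h$. The slope of the extension lies in $[2\sqrt h,4\sqrt h]$, so $0\le\varphi_2(Y)\le12\sqrt h$. The drift of $\varphi_2(Y)$ is at least $h^{1/4}$ when $Y<3h$, and at least $2/\sqrt h$ when $Y\ge3h$. Hence $\E S\le12h^{1/4}$, and Markov's inequality finishes the proof.
\end{proof}

\section{Construction of the noise and blow-up}\label{sec:blowup}

\subsection{One step of the construction}
The Nemytskii case rests on the following lemma, which is proved in Appendix~\ref{app}. For $b\in C^\infty(\TT)$ and $\rho\in[0,1]$ define, on $\TT^2$,
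\[
\cA_\rho=\tfrac12b(x)^2\partial_x^2+\rho\,b(x)b(y)\,\partial_x\partial_y+\tfrac12b(y)^2\partial_y^2,\qquad
q_\rho=b(x)^2+b(y)^2-2\rho\,b(x)b(y).
\]
If two solutions of $dX=b(X)\,dB$ are driven by Brownian motions with correlation $\rho$, then $\cA_\rho$ is their joint generator and $q_\rho$ is the quadratic variation rate of their difference.

\begin{lemma}[Decorrelation]\label{lem:decor}
For every integer $K\ge1$ there is $b\in C^\infty(\TT)$ with $e^{-K/20}\le b\le1$ and the following property. If $\rho\in[0,1]$ and
\begin{equation}\label{eq:rho}
2(1-\rho)e^{-K/10}\ge\exp(-2^K),
\end{equation}
then there is $F_\rho\in C^\infty(\TT^2)$ such that $q_\rho+\cA_\rho F_\rho\ge D_K:=10^{-6}e^{-K/10}$ on $\TT^2$.
\end{lemma}

Let $\cC(n,L)$ be the set of circular flows with $\|u\|_\infty=n$ and $\|\nabla u\|_\infty\le L$.

\begin{proposition}\label{prop:step}
Let $n\ge1$ be an integer, $L\ge1$, and $\eta,\bar\mu\in(0,1]$. Let $\sigma$ be of type I, or of type II with no block of level $n$. There is a noise $\tilde\sigma$ of the same type, equal to $\sigma$ on $\{|u|\le n\}$, for which
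\[
\Prb(\tau_{n+1}\le\eta)\ge1-\eta\qquad\text{for every }u_0\in\cC(n,L).
\]
In type I we have $\tilde\gamma\le\max(\gamma,\bar\mu)$ on $[0,\infty)$ and $\tilde\gamma\le\bar\mu$ on $[n+1,\infty)$. In type II, $\tilde\sigma$ is obtained by adding a block of level $n$.
\end{proposition}

\begin{proof}
We shall take $h$ so small that $18h^{1/4}\le\eta^2$. Equation \eqref{eq:scalar} is odd in $V$, so we may assume that $\max_rV(0,r)=n$. Then $V(0,\cdot)\ge n-h$ on an interval $J\subset[0,1]$ of length $h/L$. By Lemma~\ref{lem:escape} it suffices to find $\tilde\sigma$, independent of $J$, such that \eqref{eq:Psi} holds for some radii in $J$ and some $\Psi$.

\emph{Type II.} Take $h$ so small that also $h^{1/4}\le\frac1{16}\tanh^2(1/2)$. Let $c_h=\min_{[h,1]}\chi_0^2>0$, and let $\beta=128/(hc_h)$. Add a block of level $n$ whose size $N$ is so large that every such $J$ contains $M$ of the points $j/N$, $1\le j\le N$. Take these points as radii, and take $\Psi=\Phi$.

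On $\cR$ all $a_{ij}$ are nonnegative. By \eqref{eq:location}, $a_{ij}\ge\frac14\tanh^2(1/2)$ for $i,j\in I$. The new block drives different radii by different Brownian motions. Hence $q_{ij}\ge c_h/4$ for distinct $i,j\in I$ when $\Phi\ge2h$. Now \eqref{eq:Psi} follows from \eqref{eq:soft} and \eqref{eq:weights}.

\emph{Type I.} We choose first $K$ and then $\lambda$ large. Let
\[
h=e^{-K/2},\qquad\beta=e^{2K/3},\qquad d=\frac{h^2}{L^2M},
\]
with $M$ as in \eqref{eq:param}. The squares of the points of $J$ fill an interval of length at least $(h/L)^2$. We can therefore pick $r_i\in J$ with $r_{i+1}^2-r_i^2=d$. The correlations
\[
\rho_{ij}=\cos(r_i^2-r_j^2)=\cos((i-j)d)\ge\tfrac12
\]
do not depend on $J$, and $2(1-\rho_{ij})\ge d^2/2$ for $i\ne j$. We have $\log(1/d)=2e^{2K/3}+O(K)$ and $e^{2/3}<2$. So for large $K$ every $\rho_{ij}$ with $i\ne j$ satisfies \eqref{eq:rho}.

Let $b$ be given by Lemma~\ref{lem:decor}. Take smooth $\chi_1,\chi_2:\RR\to[0,1]$ such that $\chi_1$ vanishes on $(-\infty,n]$ and equals one on $[n+h/2,\infty)$, while $\chi_2$ vanishes on $(-\infty,n+h/2]$ and equals one on $[n+h,\infty)$. Define the odd function $\tilde\gamma$ by
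\[
\tilde\gamma(v)=(1-\chi_1(v))\,\gamma(v)+\chi_1(v)\,\bar\mu\,b(\lambda v),\qquad v\ge0 .
\]
It obeys the stated upper bounds. For large $K$ we also have $\tilde\gamma\ge\bar\mu e^{-K/20}$ on $[1/2,n+1]$, for every $\lambda$. Here $a_{ij}=\rho_{ij}\tilde\gamma(v_i)\tilde\gamma(v_j)$, which is nonnegative on $\cR$. By \eqref{eq:soft}--\eqref{eq:location} and \eqref{eq:rho}, on $\cR$
\begin{equation}\label{eq:lower}
\cB\Phi\ge\tfrac18\bar\mu^2e^{-K/10},\qquad
q_{ij}\ge\bar\mu^2\exp(-2^K)\quad\text{for distinct }i,j\in I .
\end{equation}
We now fix $K$ so large that, in addition to the above,
\begin{equation}\label{eq:K}
\tfrac18\bar\mu^2e^{-K/10}\ge2h^{1/4},\qquad\tfrac1{32}\beta\bar\mu^2D_K\ge2/h .
\end{equation}
This is possible because $\frac1{10}<\frac18$ and $\frac23-\frac1{10}>\frac12$.

Write $\chi_{ij}=\chi_2(v_i)\chi_2(v_j)$, and set
\[
\Psi=\Phi+\frac{\beta}{4\lambda^2}\sum_{i\ne j}w_iw_j\chi_{ij}\,F_{\rho_{ij}}(\lambda v_i,\lambda v_j).
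\]
Then $\Psi-\Phi=O(1/\lambda)$ in $C^1$ on $[0,n+1]^M$. On the support of $\chi_2$ we have $\tilde\gamma(v)=\bar\mu b(\lambda v)$. The operator $\cA$ has no first order part, and its coefficients are bounded by one. In $\cA(\Psi-\Phi)$, every term is therefore $O(1/\lambda)$ except those in which both derivatives fall on $F_{\rho_{ij}}$. Using \eqref{eq:soft} we get
\[
\cA\Psi=\frac\beta4\sum_{i\ne j}w_iw_j\Big[(1-\chi_{ij})q_{ij}
+\chi_{ij}\,\bar\mu^2\big(q_{\rho_{ij}}+\cA_{\rho_{ij}}F_{\rho_{ij}}\big)(\lambda v_i,\lambda v_j)\Big]+O(1/\lambda).
\]
Every bracket is nonnegative. By \eqref{eq:weights}, \eqref{eq:lower} and Lemma~\ref{lem:decor},
\[
\cA\Psi\ge\tfrac1{32}\beta\bar\mu^2\min\{\exp(-2^K),D_K\}-O(1/\lambda)\qquad\text{on }\cR .
\]
Where $\Phi\ge2h$, \eqref{eq:location} gives $\chi_{ij}=1$ for $i,j\in I$, and the minimum may be replaced by $D_K$. In view of \eqref{eq:lower} and \eqref{eq:K}, all of \eqref{eq:Psi} holds once $\lambda$ is large. None of the choices of $K$, $b$ and $\lambda$ depends on $J$.
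\end{proof}

\subsection{Proof of Theorems~\ref{thm:Nem} and~\ref{thm:Lip}}
Let $\eta_n=2^{-n-1}\eps$ and $\mu_n=\min\{1,\min_{[0,n+2]}\mu\}$, with $\mu\equiv1$ for Theorem~\ref{thm:Lip}. For Theorem~\ref{thm:Nem} we start from the noise $\sigma^{(0)}$ of type I with $\gamma=\mu_0\tanh$. For Theorem~\ref{thm:Lip} we start from the noise of type II without blocks. Given $\sigma^{(n-1)}$, we first choose a number $L_n$ and then $\sigma^{(n)}$.

For the noise $\sigma^{(n-1)}$ there is $p_n>0$ such that
\begin{equation}\label{eq:reach}
\Prb(\tau_n\le1/n)\ge p_n\qquad\text{for all circular $u_0$ with }1/n\le\|u_0\|_\infty\le n .
\end{equation}
Indeed, $|\Gamma|\ge c_n>0$ for $1/(2n)\le v\le n$. Take a radius where, up to a change of sign, $V(0,r)\ge1/n$, and write $V(\cdot,r)$ as a time-changed Brownian motion. Then $\tau_n\le1/n$ if this Brownian motion rises by $n$ before time $c_n^2/n$ and before it falls by $1/(2n)$.

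Let $\Lambda_n$ be the random variable in \eqref{eq:grad} for $\sigma^{(n-1)}$. Choose $L_n\ge1/\eps$ so large that
\begin{equation}\label{eq:Ln}
\Prb\big(\Lambda_n(1+n)>L_n\big)<p_n,\qquad
\Prb\big(\Lambda_n(1+L_{n-1})>L_n\big)\le\eta_{n-1},
\end{equation}
where the second condition is omitted for $n=1$. Let $\sigma^{(n)}$ be obtained from $\sigma^{(n-1)}$ by Proposition~\ref{prop:step}, with $(L,\eta,\bar\mu)=(L_n,\eta_n,\mu_n)$.

The sequence stabilizes on bounded sets. It defines a noise $\sigma$ of the same type, with $\sigma=\sigma^{(n-1)}$ on $\{|u|\le n\}$. In type II this noise satisfies \eqref{eq:bounded}. In type I we have $\gamma\le\mu_0$ on $[0,1]$ and $\gamma\le\mu_{n-1}$ on $[n,n+1]$, so that $|g(u)|\le\mu(|u|)$. Lemma~\ref{lem:circ} gives existence, uniqueness and (iii). It also shows that the solutions for $\sigma$ and $\sigma^{(n-1)}$ agree up to $\tau_n$.

By Proposition~\ref{prop:step}, \eqref{eq:grad} and \eqref{eq:Ln}, every $u_0\in\cC(n,L_n)$ satisfies
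\[
\Prb\big(\tau_{n+1}\le\eta_n,\ u(\tau_{n+1})\in\cC(n+1,L_{n+1})\big)\ge1-2\eta_n .
\]
We iterate this using the strong Markov property. Since $\sum_{j\ge n}\eta_j=2^{-n}\eps$, we obtain
\begin{equation}\label{eq:final}
\Prb(\xi\le2^{-n}\eps)\ge1-2^{1-n}\eps\qquad\text{for }u_0\in\cC(n,L_n).
\end{equation}
The case $n=1$ gives (ii).

For (i), take $n$ so large that $1/n\le\|u_0\|_\infty\le n$, $\|\nabla u_0\|_\infty\le n$ and $1/n+2^{-n}\le T$. By \eqref{eq:grad}, \eqref{eq:reach} and \eqref{eq:Ln}, with positive probability $\tau_n\le1/n$ and $u(\tau_n)\in\cC(n,L_n)$. Restarting at $\tau_n$ and applying \eqref{eq:final} gives $\Prb(\xi\le T)>0$. \qed

\section{Global existence with logarithmic dissipation}\label{sec:global}

We prove Theorem~\ref{thm:global}. Fix $T>0$. Since $W^{2,4}\subset W^{1,\infty}$, it suffices to show that $\|u\|_{W^{2,4}}$ is almost surely bounded on $[0,\xi\wedge T)$. All estimates are made on the local solutions of Definition~\ref{def} and are uniform in their stopping times. In this section $p$ denotes a variable exponent. The vorticity solves
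\[
d\omega+(u\cdot\nabla\omega+\LL\omega)\,dt=F\,dt+G\cdot d\WW,\qquad F=\curl f(x,u),\quad G=\curl\sigma(x,u),
\]
and $|F|+|G|\le C(1+|u|+|\nabla u|)$ by \eqref{eq:Lip}. For even $p$, the It\^o formula shows that the drift of $\|\omega\|_p^p$ is at most
\begin{equation}\label{eq:Ito}
-p\int\omega^{p-1}\LL\omega\,dx+p\|\omega\|_p^{p-1}\|F\|_p+p^2\|\omega\|_p^{p-2}\|G\|_p^2 .
\end{equation}
By H\"older's inequality,
\begin{equation}\label{eq:sign}
\int\omega(x)^{p-1}\big(\omega(x)-\omega(x+z)\big)\,dx\ge0\qquad\text{for every }z .
\end{equation}
Thus $\LL$ is dissipative in $L^p$, and the same is true for vector-valued functions.

\emph{Step 1: the velocity is bounded.} Let $Z=1+\|u\|_2^4+\|\omega\|_4^4$, so that $\|u\|_{W^{1,4}}^4\le CZ$. By the energy identity and \eqref{eq:Ito}, the drift of $Z$ is at most $CZ$. Hence $Z$, and with it $\|u\|_\infty$, is almost surely bounded on $[0,\xi\wedge T)$. From now on we may therefore stop when $\|u\|_\infty$ reaches an arbitrary level $R$.

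\emph{Step 2: the vorticity is bounded.} Put $a=4$ if $\sigma\neq0$ and $a=2$ if $\sigma=0$. In both cases $s+1>a$. Let $X=\|\omega\|_p^p$. By \eqref{eq:CZ} and \eqref{eq:Ito}, the drift of $X$ is at most
\begin{equation}\label{eq:drift}
-p\int\omega^{p-1}\LL\omega\,dx+C_Rp^a(1+X).
\end{equation}
In particular each $\|\omega\|_p$ is almost surely bounded.

Choose $\vartheta>0$ with $(1-\vartheta)(s+1)>a$, and let $\eps_p=p^{-\vartheta}$. Let $\cK_p$ be the restriction of $\cK$ to $|z|\ge e^{-p\eps_p}$, and let $k_p=\|\cK_p\|_1$. For large $p$,
\[
k_p\ge c\,(p\eps_p)^s,\qquad\|\cK_p\|_\infty=\nu e^{2p\eps_p}(p\eps_p)^{s-1}\le e^{2p\eps_p}k_p .
\]
Interpolation gives $\|\cK_p\|_{p/(p-1)}\le e^{2\eps_p}k_p$. Young's inequality then gives $\|\cK_p*\omega\|_p\le e^{2\eps_p}k_p\|\omega\|_{p/2}$. By \eqref{eq:sign} we may discard $\cK-\cK_p$, and so
\begin{equation}\label{eq:coercive}
\int\omega^{p-1}\LL\omega\,dx\ge k_p\|\omega\|_p^{p-1}\big(\|\omega\|_p-e^{2\eps_p}\|\omega\|_{p/2}\big).
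\end{equation}

Let $H\ge1+\|\omega_0\|_\infty$, and suppose that $\|\omega\|_{p/2}\le H$. If $\|\omega\|_p\ge e^{3\eps_p}H$, then by \eqref{eq:coercive} the first term of \eqref{eq:drift} is at most $-c\,(p\eps_p)^{s+1}X$. The drift is then negative for $p\ge p_*$, where $p_*$ does not depend on $H$. If $\|\omega\|_p<e^{3\eps_p}H$, the drift is at most $2C_Rp^4(e^{3\eps_p}H)^p$. We stop when $\|\omega\|_{p/2}$ exceeds $H$ and apply \eqref{eq:maximal}. For $p\ge p_*$ this gives
\begin{equation}\label{eq:Moser}
\Prb\Big(\sup_t\|\omega\|_{p/2}\le H,\ \ \sup_t\|\omega\|_p>p^{5/p}e^{3\eps_p}H\Big)\le\frac{1+2C_RT}{p}.
\end{equation}

Let $p_0\ge p_*$ be a power of two. Choose $H_{p_0}\ge1+\|\omega_0\|_\infty$ with $\Prb(\sup_t\|\omega\|_{p_0}>H_{p_0})\le1/p_0$. For the larger powers of two set $H_p=p^{5/p}e^{3\eps_p}H_{p/2}$. This sequence is bounded, because $\eps_p$ and $p^{-1}\log p$ are summable over powers of two. By \eqref{eq:Moser},
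\[
\Prb\Big(\sup_t\|\omega\|_\infty>\sup_pH_p\Big)\le\frac{2+2C_RT}{p_0}.
\]
As $p_0$ is arbitrarily large, $\|\omega\|_\infty$ is almost surely bounded.

\emph{Step 3: higher regularity.} We may now stop also when $\|\omega\|_\infty$ reaches $R$. By the chain rule and \eqref{eq:CZ},
\[
\|\nabla F\|_4+\|\nabla G\|_4\le C_R\big(1+\|\nabla u\|_8^2+\|\nabla^2u\|_4\big)\le C_R\big(1+\|\nabla\omega\|_4\big).
\]
The drift of $Y=e+\|\nabla\omega\|_4^4$ is therefore at most $C_R(1+\|\nabla u\|_\infty)Y\le C_RY\log Y$. Since the logarithm is concave, the drift of $\log Y$ is at most $C_R\log Y$. Hence $Y$ is almost surely bounded, and the proof is complete. \qed

\appendix
\section{A homogenization lemma}\label{app}

We prove Lemma~\ref{lem:decor}. Let $b\in C^\infty(\TT)$ be positive and let $\delta>0$. Denote by $\cM(b,\delta)$ the set of pairs $(\Pi,c)$, where $\Pi$ is a probability measure on $\TT^2$ and $c$ is a Borel function, such that
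\[
|c|\le b(x)b(y),\qquad q:=b(x)^2+b(y)^2-2c\ge\delta\qquad\Pi\text{-a.e.},
\]
and
\begin{equation}\label{eq:inv}
\int\big(b(x)^2F_{xx}+2cF_{xy}+b(y)^2F_{yy}\big)\,d\Pi=0\qquad\text{for all }F\in C^\infty(\TT^2).
\end{equation}
These are the stationary laws of pairs of diffusions with coefficient $b$ whose correlation may depend on their position. Set
\[
Q(b,\delta)=\inf\Big\{\int q\,d\Pi:(\Pi,c)\in\cM(b,\delta)\Big\}\in[\delta,\infty].
\]

Fix $\phi\in C^\infty(\TT)$ such that
\[
e^{-1/20}\le\phi\le1,\qquad\log\phi(x)=\frac{x-1}{20}\quad\text{for }x\in E:=\Big[\frac1{20},\frac{19}{20}\Big].
\]
Let $\kappa=(\int_\TT\phi^{-2})^{-1}$, so that $e^{-1/10}\le\kappa\le1$.

\begin{lemma}[One oscillation gains a square root]\label{lem:sqrt}
For $\lambda\in\mathbb N$ let $b_\lambda(x)=\kappa^{-1/2}b(x)\phi(\lambda x)$. Suppose that $b_\lambda\ge\ell>0$ for all $\lambda$. Then
\[
\liminf_{\lambda\to\infty}Q(b_\lambda,\delta)\ge Q\big(b,\ell\sqrt\delta/300\big).
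\]
\end{lemma}

\begin{proof}
We may assume that the left side is finite. Take $(\Pi_\lambda,c_\lambda)\in\cM(b_\lambda,\delta)$ along a sequence for which $\int q_\lambda\,d\Pi_\lambda$ tends to it. The functions $c_\lambda$ are uniformly bounded. After passing to a subsequence, $\Pi_\lambda\rightharpoonup\Pi$ and $c_\lambda\Pi_\lambda\rightharpoonup c\,\Pi$ weakly, for some bounded $c$. Below, $\psi$ is an arbitrary function in $C^\infty(\TT^2)$.

\emph{The limit equation.} Let $f\in C^\infty(\TT)$ and $\bar f=\kappa\int_\TT f\phi^{-2}$. The function $(f-\bar f)\phi^{-2}$ has mean zero, so it equals $G''$ for a periodic $G$. We test \eqref{eq:inv} for $b_\lambda$ with $F=\lambda^{-2}G(\lambda x)\,b(x)^{-2}\psi$. This gives $\int(f(\lambda x)-\bar f)\psi\,d\Pi_\lambda=O(1/\lambda)$. The same argument applies to $y$, so
\begin{equation}\label{eq:one}
f(\lambda x)\,\Pi_\lambda\rightharpoonup\bar f\,\Pi,\qquad f(\lambda y)\,\Pi_\lambda\rightharpoonup\bar f\,\Pi .
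\end{equation}
For $f=\phi^2$ we have $\bar f=\kappa$. Hence $b_\lambda(x)^2\Pi_\lambda\rightharpoonup b(x)^2\Pi$, and likewise in $y$. It follows that $(\Pi,c)$ satisfies \eqref{eq:inv} and that $q_\lambda\Pi_\lambda\rightharpoonup q\,\Pi$. Weak limits of nonnegative definite matrix-valued measures are nonnegative definite, so $|c|\le b(x)b(y)$ almost everywhere. It remains to show that $q\ge\ell\sqrt\delta/300$.

\emph{Equidistribution of the phase difference.} Define the $\TT$-valued function
\[
\Theta_\lambda=\lambda(x-y)+20\log b(x)-20\log b(y).
\]
For $G\in C^\infty(\TT)$ we test \eqref{eq:inv} with $F=\lambda^{-2}G(\Theta_\lambda)\psi$. Up to errors $O(1/\lambda)$, each of $F_{xx}$, $-F_{xy}$ and $F_{yy}$ equals $G''(\Theta_\lambda)\psi$. Thus $\int G''(\Theta_\lambda)\,q_\lambda\psi\,d\Pi_\lambda\to0$. By uniform approximation, for every continuous $H$ on $\TT$,
\begin{equation}\label{eq:two}
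H(\Theta_\lambda)\,q_\lambda\Pi_\lambda\rightharpoonup\Big(\int_\TT H\Big)\,q\,\Pi .
\end{equation}

\emph{The lower bound.} Suppose that $\lambda x$ and $\lambda y$ lie in $E$ modulo one. By the choice of $\phi$, the number $20\log b_\lambda(x)-20\log b_\lambda(y)$ is then congruent to $\Theta_\lambda$ modulo one. Therefore
\[
q_\lambda\ge\big(b_\lambda(x)-b_\lambda(y)\big)^2\ge(\ell/20)^2\dist(\Theta_\lambda,\ZZ)^2 .
\]
We also have $q_\lambda\ge\delta$. So $H(\Theta_\lambda)q_\lambda\ge1$ at $\Pi_\lambda$-almost every such point, where
\[
H(z)=\frac2{\delta+(\ell/20)^2\dist(z,\ZZ)^2},\qquad
\int_\TT H\le\int_\RR\frac{2\,dz}{\delta+(\ell z/20)^2}\le\frac{126}{\ell\sqrt\delta}.
\]
Choose a smooth $f\ge0$ with $f\ge1$ outside $E$ and $\int_\TT f\le1/5$. Then $\bar f\le e^{1/10}/5\le1/4$, and
\[
1\le H(\Theta_\lambda)\,q_\lambda+f(\lambda x)+f(\lambda y)\qquad\Pi_\lambda\text{-a.e.}
\]
We multiply by $\Pi_\lambda$ and pass to the limit with \eqref{eq:one} and \eqref{eq:two}. The result is $\frac12\le126\,q/(\ell\sqrt\delta)$ almost everywhere with respect to $\Pi$, which is the required bound.
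\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decor}]
Let $\ell=e^{-K/20}$. Define $\delta_K=\exp(-2^K)$ and $\delta_{j-1}=\ell\sqrt{\delta_j}/300$ for $j=K,\dots,1$. Then
\[
\delta_0\ge(\ell/300)^2\,\delta_K^{2^{-K}}=(\ell/300)^2e^{-1}>D_K .
\]
For positive integers $\lambda_1,\dots,\lambda_K$ put
\[
b^{(j)}(x)=\kappa^{(K-j)/2}\prod_{i=1}^j\phi(\lambda_ix),\qquad0\le j\le K .
\]
These functions take values in $[\ell,1]$, and $b^{(j)}(x)=\kappa^{-1/2}b^{(j-1)}(x)\phi(\lambda_jx)$. We have $Q(b^{(0)},\delta_0)\ge\delta_0>D_K$. By Lemma~\ref{lem:sqrt} we can choose $\lambda_1,\dots,\lambda_K$ in turn so that $Q(b^{(j)},\delta_j)>D_K$ for every $j$. We take $b=b^{(K)}$.

Let $\rho$ satisfy \eqref{eq:rho}, so that $q_\rho\ge2(1-\rho)\ell^2\ge\delta_K$. Suppose that no $F_\rho$ exists. Then the affine space $\{q_\rho+\cA_\rho F:F\in C^\infty(\TT^2)\}$ does not meet the open convex set $\mathcal O=\{\psi\in C(\TT^2):\min\psi>D_K\}$. By the Hahn--Banach theorem there is a nonzero measure $\Pi$ such that
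\[
\int(q_\rho+\cA_\rho F)\,d\Pi\le\int\psi\,d\Pi\qquad\text{for all smooth }F\text{ and all }\psi\in\mathcal O .
\]
The set $\mathcal O$ is stable under the addition of nonnegative functions. Hence $\Pi\ge0$, and we normalize it to a probability measure. The left side is bounded above as $F$ ranges over a linear space, so $\int\cA_\rho F\,d\Pi=0$ for all $F$. Finally, $\int q_\rho\,d\Pi\le D_K$. Thus $(\Pi,\rho\,b(x)b(y))$ belongs to $\cM(b,\delta_K)$ and $Q(b,\delta_K)\le D_K$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM} J.~T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94} (1984), 61--66.

\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic analysis for periodic structures}, North-Holland, 1978.

\bibitem{BF} H. Bessaih and F. Flandoli, \emph{2-D Euler equation perturbed by noise}, NoDEA \textbf{6} (1999), 35--54.

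\bibitem{BFM} Z. Brze\'zniak, F. Flandoli and M. Maurelli, \emph{Existence and uniqueness for stochastic 2D Euler flows with bounded vorticity}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 107--142.

\bibitem{BP} Z. Brze\'zniak and S. Peszat, \emph{Stochastic two dimensional Euler equations}, Ann. Probab. \textbf{29} (2001), 1796--1832.

\bibitem{Ch} S. Chatterjee, \emph{An error bound in the Sudakov--Fernique inequality}, preprint (2005).

\bibitem{CV} P. Constantin and V. Vicol, \emph{Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal. \textbf{22} (2012), 1289--1321.

\bibitem{EM} T.~M. Elgindi and N. Masmoudi, \emph{$L^\infty$ ill-posedness for a class of equations arising in hydrodynamics}, Arch. Ration. Mech. Anal. \textbf{235} (2020), 1979--2025.

\bibitem{ER} T.~M. Elgindi and F. Rousset, \emph{Global regularity for some Oldroyd-B type models}, Comm. Pure Appl. Math. \textbf{68} (2015), 2005--2021.

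\bibitem{ES} T.~M. Elgindi and K.~R. Shikh Khalil, \emph{Strong ill-posedness in $L^\infty$ for the Riesz transform problem}, arXiv:2207.04556.

\bibitem{GHV} N.~E. Glatt-Holtz and V.~C. Vicol, \emph{Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise}, Ann. Probab. \textbf{42} (2014), 80--145.

\bibitem{KTW} K.~H. Karlsen, H. Tang and F.-Y. Wang, \emph{Stochastic Euler equations with pseudo-differential noise: continuous and discontinuous perturbations in compressible and incompressible flows}, arXiv:2605.16963.

\bibitem{Ku} H. Kunita, \emph{Stochastic flows and stochastic differential equations}, Cambridge University Press, 1990.

\bibitem{LS} X.-M. Li and M. Scheutzow, \emph{Lack of strong completeness for stochastic flows}, Ann. Probab. \textbf{39} (2011), 1407--1421.

\bibitem{LY} X.-M. Li and K. Ying, \emph{Strong completeness of SDEs and non-explosion for RDEs with coefficients having unbounded derivatives}, arXiv:2502.08799.

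\bibitem{MB} A.~J. Majda and A.~L. Bertozzi, \emph{Vorticity and incompressible flow}, Cambridge University Press, 2002.

\bibitem{Wolibner} W. Wolibner, \emph{Un th\'eor\`eme sur l'existence du mouvement plan d'un fluide parfait, homog\`ene, incompressible, pendant un temps infiniment long}, Math. Z. \textbf{37} (1933), 698--726.

\end{thebibliography}

\end{document}
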